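\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Willmore surfaces in discrete M\"obius differential geometry.\\ A cross-ratio action and an integrable discrete Willmore equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

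\maketitle

\begin{abstract}
We construct an integrable discretisation of Willmore surfaces in the conformal 3-sphere which is not confined to the isothermic case. A surface and its Bryant dual occupy the black and white vertices of a quadrilateral mesh. The passage between the spheres of neighbouring quadrilaterals splits into two complex unipotent steps, and scaling these by reciprocal factors produces a loop of connections. Its flatness amounts to one vector equation per vertex, which proves to be the Euler-Lagrange equation for the sum of the arguments of the cross-ratios. We derive the associated family, a Weierstrass-type representation and a B\"acklund transformation with permutability theorem. The continuum limit is established in both directions. Regular limits of discrete Willmore surfaces are Willmore surfaces, and every Willmore surface is such a limit near any point which is neither an umbilic nor an isolated zero of Bryant's quartic differential.
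\end{abstract}

\section{Introduction}

Willmore surfaces, the critical points of the conformally invariant bending energy, are the minimal surfaces of M\"obius differential geometry (see \cite{Blaschke,Bryant,BFLPP} and references therein). They are governed by an integrable system. In particular, they come in associated families and possess a Weierstrass-type representation \cite{Helein} and B\"acklund transformations \cite{BurstallQuintino}. Discrete differential geometry \cite{BobenkoSuris} seeks lattice versions of such surfaces which retain this structure exactly. These have long been available for pseudospherical surfaces, isothermic surfaces, surfaces of constant mean curvature and affine spheres.

For Willmore surfaces, there have been two separate developments. Bobenko \cite{Bobenko} introduced a M\"obius invariant energy for simplicial surfaces. Its gradient flow \cite{BobenkoSchroder} and its interpretation in terms of rolling spheres \cite{KPSS} have been studied, but no spectral parameter appears to be known for its critical points. On the other hand, discrete isothermic nets \cite{BobenkoPinkall} have led to integrable discretisations of minimal surfaces in space forms \cite{BHRS,BobenkoRomon}, and Lam \cite{Lam} has found integrable minimal nets in $\R^3$ which are critical for an area functional. By Thomsen's theorem \cite{Blaschke}, minimal surfaces in space forms are locally just the isothermic Willmore surfaces, so that this approach cannot reach the general case. To our knowledge, two questions have therefore remained open. Is there a M\"obius invariant discrete Willmore equation which is both variational and integrable? If so, do its solutions approximate general Willmore surfaces? We exhibit such an equation and prove a local approximation theorem for it.

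The method is taken from the work of Schief and Szereszewski \cite{SchiefSzereszewski} on projective minimal surfaces. There, each quadrilateral of an asymptotic net carries a Lie quadric which touches its neighbours. The transitions between adapted frames are scaled by $\la$ in one lattice direction and by $\la^{-1}$ in the other. All compatibility conditions but one survive, and the exception defines minimality. The M\"obius counterpart of the Lie quadric is the central sphere. However, the Willmore equation is elliptic, so that there are no real directions in which neighbouring central spheres touch. We overcome this by inserting a \emph{complex} sphere, which touches both, between any two neighbouring spheres. Every edge then contains a step of each kind and the scaling may be applied on any bipartite quadrilateral mesh.

The resulting equation is derived in Sections 3 and 4, together with its action. In Section 5, its solutions are generated from discrete null curves in $\C^4$, which are in turn obtained from a scalar equation for a $\tau$-function. This leads to the convergence theorems of Section 6. Section 7 contains the B\"acklund transformation.

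Several ingredients have antecedents. Arguments of cross-ratios, taken over pairs of adjacent triangles, make up Bobenko's energy \cite{Bobenko}. Pairs of combinatorially dual nets are studied in \cite{AffolterTechter}. The loop group method is that of Dorfmeister, Pedit and Wu \cite{DPW}. It was discretised for constant mean curvature surfaces in \cite{Hoffmann}, and those surfaces are exhibited as slices of four-dimensional lattices in \cite{HSS}. Closed forms which are products of a black and a white solution of a linear equation are familiar from the dimer model \cite{KLRR}. The simple factors used in Section 7 are those of the smooth theory \cite{TerngUhlenbeck,BurstallQuintino}.

\section{Willmore surfaces in M\"obius differential geometry}

We first fix notation and collect the smooth results to be used. Points of $S^3$ are null lines in Minkowski space $\R^{4,1}$, oriented spheres are unit vectors $Y$, and incidence is orthogonality. A point and a vector spanning it are denoted by the same symbol. M\"obius transformations form the identity component of $SO(4,1)$. The inner product is extended bilinearly to $\C^5$, and a complex line is called \emph{real} if it is spanned by a real vector. We write
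\[
 (a\wedge b)c=\ip ac b-\ip bc a,\qquad \sigma_Yc=c-2\ip cY Y,\qquad \cE(Y,n)=\exp(\la^{-1}Y\wedge n).
\]

\subsection{The central sphere congruence}

Let $f$ be an immersion into $S^3$ with conformal coordinate $z$. Its \emph{central sphere congruence} is the unit vector $Y$ orthogonal to $f,f_z,f_{\bar z},f_{z\bar z}$. The umbilics are the zeros of $\ip{Y}{f_{zz}}=\ip{Y_{zz}}{f}$. The following is classical \cite{Blaschke,Bryant}.

\begin{theorem}\label{classical}
The map $Y$ is conformal and is an immersion precisely away from the umbilics. Its area is the Willmore energy $\frac14\int(k_1-k_2)^2dA_f$, where $k_1,k_2$ are the principal curvatures of $f$. The surface is Willmore if and only if $Y_{z\bar z}\parallel Y$. In this case, \emph{Bryant's differential} $Q=\ip{Y_{zz}}{Y_{zz}}dz^4$ is holomorphic.
\end{theorem}

Away from the umbilics, there is a second null line $\hat f$ orthogonal to $Y$ and $dY$, called the \emph{dual surface}. Near any point other than an isolated zero of $Q$, the coordinate may be chosen so that $Q$ is a constant multiple of $dz^4$, possibly zero.

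\subsection{The spectral parameter}

Put $Y_0=Y(0)$. A \emph{twisted loop} is a map $F$ from the circle $|\la|=1$ to $SO(5,\C)$ with absolutely convergent Fourier series such that $F(-\la)=\sigma_{Y_0}F(\la)\sigma_{Y_0}$. It is \emph{real} if its values are real. It is \emph{regular} if it extends holomorphically to the unit disc and its value at $\la=0$ fixes $Y_0$. Since $Y$ is harmonic, a Willmore surface locally has a real twisted frame $F(z,\la)$ with \cite{DPW,Helein}
\begin{equation}\label{frame}
 F(0,\la)=I,\qquad F(z,1)Y_0=Y,\qquad F^{-1}dF=\la^{-1}Y_0\wedge a\,dz+\mathsf k+\la Y_0\wedge\bar a\,d\bar z,
\end{equation}
where $a=F(z,1)^{-1}Y_z$, and $\mathsf k$ is independent of $\la$ and annihilates $Y_0$.

Twisted loops near $I$ have two factorisations, with factors near $I$ which depend smoothly on the loop. In both, the right-hand factor is regular. In the \emph{Birkhoff} factorisation, the left-hand factor is $I$ plus negative powers of $\la$. In the \emph{Iwasawa} factorisation, it is real. Both follow from the inverse function theorem. For the second, one notes that the real loops in the Lie algebra are complemented by the power series in $\la$ with imaginary constant term.

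\section{Discrete surfaces in $S^3$}

A \emph{quad-graph} is a finite decomposition of an oriented surface, possibly with boundary, into quadrilateral faces $\vp$. Its vertices are coloured so that every edge $bw$ joins a black vertex $b$ to a white vertex $w$. The black vertices will represent $f$ and the white vertices $\hat f$.

\begin{definition}
A \emph{spherical net} assigns a point $x_v\in S^3$ to each vertex of a quad-graph and an oriented sphere $Y_\vp$ to each face, such that $x_v$ lies on $Y_\vp$ whenever $v$ belongs to $\vp$. We require that $x_b\neq x_w$ for every edge and that $Y_{\vp'}\ne\pm Y_\vp$ for neighbouring faces.
\end{definition}

Four points which are not concircular lie on a unique sphere. Hence, a generic map from the vertices to $S^3$ becomes a spherical net once the spheres are oriented, and no equation has been imposed so far.

\subsection{Cross products and null planes}

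For an ordered pair $(x,x')$ of distinct points, $V=\{x,x'\}^\perp$ is a Euclidean 3-space with cross product
\[
 \ip{a\times b}{c}=\frac{\det(x,x',a,b,c)}{\ip x{x'}}.
\]
For $a\in V$, let $J(a)$ act as $a\times{}$ on $V$ and annihilate $x,x'$. Then $J(a\times b)=a\wedge b$. If $Y$ is a sphere through $x$ and $x'$, then $J(Y)$ induces a quarter turn of $\{x,Y\}^\perp/x$, the tangent plane of $Y$ at $x$. This turn does not depend on $x'$, because five vectors in $x^\perp$ are linearly dependent. We use it to orient $Y$.

Let $P^\pm(x,Y)\subset\C^5$ be the preimages of the eigenspaces of the quarter turn for the eigenvalues $\pm i$. These are totally null planes in $Y^\perp$, which we term \emph{positive} and \emph{negative}. The only real line in either is $x$.

Conversely, let $n\perp Y$ span a null line which is not real. Then $\Re n$ and $\Im n$ are independent, orthogonal and of equal norm, hence spacelike. Thus, $\{Y,\Re n,\Im n\}^\perp$ contains two points, and there is a unique ordering $(x,x')$ of them for which
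\begin{equation}\label{pair}
 Y\times n=in,\qquad\text{so that}\qquad \C n=P^+(x,Y)\cap P^-(x',Y).
\end{equation}
Every totally null plane contains such an $n$, and a null line in $\C^4$ lies in exactly two totally null planes. The positive and negative planes are therefore the two rulings of the complex null cone of $Y^\perp$. Any $g\in SO(5,\C)$ which maps a sphere $Y$ to a sphere $Y'$ preserves the signs of planes, since the set of these $g$ is connected and contains a M\"obius transformation.

\subsection{Two touching steps and their scaling}

Let $Y=Y_\vp$ and $Y'=Y_{\vp'}$ be the spheres on the two sides of an edge $bw$. We use the cross product of the pair $(x_b,x_w)$ and set $c=\ip Y{Y'}\in(-1,1)$. The vectors
\begin{equation}\label{edge}
 n=\frac{Y'-cY-iY\times Y'}{1+c},\qquad n'=\frac{Y-cY'-iY'\times Y}{1+c}
\end{equation}
satisfy $Y\times n=in$ and $Y'\times n'=in'$. In particular, they are null. The complex unit vector
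\[
 Z=Y+n=Y'+\bar n'
\]
has $\ip ZY=\ip Z{Y'}=1$, so that it is in oriented contact with both spheres. The unipotent maps $\exp(Y\wedge n)$ and $\exp(Y'\wedge\bar n')$ are complex rotations of $V$ which take $Y$ and $Y'$ respectively to $Z$. We scale these two steps by $\la^{-1}$ and $\la$, in the gauge in which $\la=1$ gives the identity, and define
\begin{equation}\label{Gamma}
 \Gamma_{\vp'\vp}(\la)=\exp\big((\la-1)Y'\wedge\bar n'\big)\exp\big((1-\la^{-1})Y\wedge n\big).
\end{equation}

For $\la=e^{it}$, let $R(Y)=\exp tJ(Y)$. This rotates the sphere $Y$ within itself about the two points $x_b,x_w$. Since $R(Y)n=\la n$ and $R(Z)$ is the conjugate of $R(Y)$ by $\exp(Y\wedge n)$, we have
\[
 R(Z)^{-1}R(Y)=\exp(Y\wedge n)\exp\big(-Y\wedge R(Y)^{-1}n\big)=\exp\big((1-\la^{-1})Y\wedge n\big).
\]
Likewise, $R(Z)^{-1}R(Y')=\exp((1-\la)Y'\wedge\bar n')$. Finally, at $t=\pi$, the rotation $R(Y)$ equals $-\sigma_Y$ on $V$. We have thus proved the following.

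\begin{theorem}\label{connection}
The \emph{connection} \eqref{Gamma} of a spherical net is given by
\begin{equation}\label{rotations}
 \Gamma_{\vp'\vp}=R(Y')^{-1}R(Y)=\Gamma_{\vp\vp'}^{-1}.
\end{equation}
For $|\la|=1$, it is a M\"obius transformation which fixes $x_b$ and $x_w$, and $\Gamma_{\vp'\vp}(-\la)=\sigma_{Y'}\Gamma_{\vp'\vp}(\la)\sigma_Y$. The product $\Gamma_{\vp'\vp}\cE(Y,n)$ is a polynomial in $\la$ whose value at $\la=0$ maps $Y$ to $Y'$.
\end{theorem}

\section{Discrete Willmore surfaces}

We now determine which compatibility conditions survive the scaling. Let $v$ be an interior vertex and choose a Euclidean chart in which $x_v=\infty$. Denote the neighbouring points, in positive cyclic order, by $\bp_k\in\R^3$. The sphere of the face between $\bp_k$ and $\bp_{k+1}$ becomes a plane. Let $\bN_k$ be its unit normal, directed so that $\bN_k\times{}$ is the positive quarter turn.

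The two rotations in \eqref{rotations} which belong to this face and to edges at $v$ are Euclidean rotations about $\bp_k$ and $\bp_{k+1}$. They have the same linear part $\rho_k$, the rotation about $\bN_k$ through $t$ if $v$ is white and through $-t$ if $v$ is black. The quotient of the two is the translation by
\[
 (1-\rho_k)(\bp_{k+1}-\bp_k)=(1-\cos t)(\bp_{k+1}-\bp_k)\mp\sin t\;\bN_k\times(\bp_{k+1}-\bp_k).
\]
The holonomy of $\Gamma$ around $v$ is conjugate to the product of these translations. The terms containing $1-\cos t$ cancel for every spherical net, and a single condition remains.

\begin{definition}
A spherical net is a \emph{discrete Willmore surface} if, at every interior vertex $v$ and in a chart with $x_v=\infty$,
\begin{equation}\label{willmore}
 \sum_k\bN_k\times(\bp_{k+1}-\bp_k)=0.
\end{equation}
\end{definition}

These are three scalar equations per point of $S^3$. They are M\"obius invariant. They are also unchanged by an exchange of the two colours, which is the discrete form of Bryant's duality.

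\subsection{A variational principle}

Let a face have vertices $b,w,b',w'$ in positive order. We identify the oriented sphere $Y_\vp$ with $\C\cup\{\infty\}$ and introduce the cross-ratios and the \emph{action}
\begin{equation}\label{action}
 q_\vp=\frac{(x_b-x_w)(x_{b'}-x_{w'})}{(x_w-x_{b'})(x_{w'}-x_b)},\qquad \cW=2\sum_\vp\arg q_\vp,
\end{equation}
where $\arg$ is the principal value. If no face is concircular then the spheres, and hence $\cW$, depend smoothly on the points.

To vary $x_v$ near $\infty$, we write $x_v=\mathbf y/|\mathbf y|^2$. Derivatives at $\mathbf y=0$ do not depend on the choice of origin, so that we may place the origin in the $k$th plane when treating the $k$th face. Reflection in that plane fixes the other three vertices and preserves $|\arg q|$. Since $q$ is not real, $\arg q$ is an even function of the normal component of $\mathbf y$. For $\mathbf y$ in the plane and $v$ black, complex notation gives
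\[
 \log q=\mathrm{const}+(\bp_{k+1}-\bp_k)\bar{\mathbf y}+O(|\mathbf y|^2).
\]
The gradient of $\arg q$ is therefore $-\bN_k\times(\bp_{k+1}-\bp_k)$. For white $v$, the same calculation applies to $1/q$. In combination with the holonomy computed above, this yields the first main result.

\begin{theorem}\label{lax}
A spherical net is a discrete Willmore surface if and only if its connection $\Gamma(\la)$ is flat for all $\la\in\C^*$. If no face is concircular, this holds if and only if the net is a critical point of $\cW$ with respect to its interior vertices.
\end{theorem}

Differentiation of the holonomy at $t=0$ gives a conservation law. On a discrete Willmore surface,
\begin{equation}\label{noether}
 \sum J(Y_{\vp'}-Y_\vp)=0
\end{equation}
along any contractible closed path of faces, where each $J$ refers to the edge being crossed.

\subsection{The associated family and discrete Clifford tori}

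Suppose that the quad-graph is simply connected and $|\mu|=1$. By flatness, $\Gamma_{\vp'\vp}(\mu)=\Phi_{\vp'}^{-1}\Phi_\vp$ for certain M\"obius transformations $\Phi_\vp$. By Theorem \ref{connection}, the point $\Phi_\vp x_v$ does not depend on the face $\vp$ containing $v$. The spheres $\Phi_\vp Y_\vp$ of neighbouring faces meet at the original angles. By \eqref{rotations}, the resulting spherical net has connection $\Phi_{\vp'}\Gamma_{\vp'\vp}(\la\mu)\Phi_\vp^{-1}$, which is again flat.

\begin{theorem}
A simply connected discrete Willmore surface belongs to a family of discrete Willmore surfaces, parametrised by $|\mu|=1$, which have the same cross-ratios and the same angles between neighbouring spheres.
\end{theorem}

There are also closed examples. For even $N\geq4$ and $(j,k)\in(\Z/N\Z)^2$, consider the points
\[
 x_{jk}=(-1)^{j+k}\big(e^{2\pi ij/N},e^{2\pi ik/N}\big)/\sqrt2\in S^3\subset\C^2.
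\]
Each face lies on a great sphere. In a stereographic coordinate on it, the black vertices are $\pm s$ and the white vertices are $\pm i/s$, where $s=\tan(\pi/2N)$. We orient the spheres so that $\arg q=4\arctan s^2>0$. The two complex conjugations and the exchange of the coordinates of $\C^2$ preserve the net and $\sum|\arg q|$. They fix $x_{00}$ but have no common fixed tangent vector there other than zero. The gradient of $\cW$ thus vanishes at $x_{00}$ and, by homogeneity, everywhere. This discrete Willmore torus has
\[
 \cW=8N^2\arctan\tan^2\frac{\pi}{2N}\longrightarrow2\pi^2\qquad(N\to\infty),
\]
and the limit is the Willmore energy of the Clifford torus.

\section{A Weierstrass-type representation}

The pole of $\Gamma$ at $\la=0$ is described by the factor $\cE(Y,n)$. We show that this type of pole is stable under gauge transformations and that it characterises the connections of spherical nets.

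\subsection{Gauge transformations}

Let $\cO$ be the ring of germs of holomorphic functions of $\la$ at some point. With a meromorphic germ $\ell$ of null vectors, we associate the module
\[
 \Lambda(\ell)=\cO\ell+\{y\in\cO^5:\ip y\ell\in\cO\},
\]
as in Kneser's construction of neighbouring lattices \cite{Kneser}. Clearly, $h\Lambda(\ell)=\Lambda(h\ell)$ for holomorphic orthogonal $h$, and $\Lambda(\ell)$ is unchanged if $\ell$ is multiplied by a unit. It is also unchanged if $\ell$ is replaced by a null germ $\ell+y$ with $y\in\cO^5$, because then $2\ip y\ell=-\ip yy\in\cO$.

\begin{theorem}\label{gauge}
Let $Y,Y'$ be spheres and let $n\perp Y$ be a non-zero null vector. Let $h$ be holomorphic at $\la=0$ with values in $SO(5,\C)$, and suppose that $h(0)Y=Y'$ and $h(-\la)=\sigma_{Y'}h(\la)\sigma_Y$. If $\vartheta=1+\frac12\ip{h'(0)n}{Y'}\neq0$ then
\[
 h\,\cE(Y,n)=\cE(Y',\tilde n)\,\tilde h,\qquad \tilde n=h(0)n/\vartheta,
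\]
where $\tilde h$ is holomorphic at $\la=0$ and $\tilde h(0)Y=Y'$.
\end{theorem}

\begin{proof}
Write $\cE=\cE(Y,n)$ and choose a null vector $n^*\perp Y$ with $\ip n{n^*}=1$. We claim that
\[
 \cE\cO^5=\Lambda(\ell),\qquad \ell=\cE n^*=n^*-\tfrac12\la^{-2}(n+2\la Y).
\]
Indeed, $\cE$ fixes $n$ and $\{Y,n,n^*\}^\perp$, while $\cE Y=-2\la\ell+(2\la n^*-Y)$ with $\ip{2\la n^*-Y}{\ell}=0$. This gives one inclusion. If $y\in\cO^5$ and $\ip y\ell\in\cO$ then $\ip{n+2\la Y}{y}=O(\la^2)$. Hence,
\[
 \cE^{-1}y=y+\la^{-1}\ip ny Y-\tfrac12\la^{-2}\ip{n+2\la Y}{y}n
\]
is holomorphic, which gives the other.

The symmetry of $h$ forces $h'(0)n\in\C Y'$, so that $h(n+2\la Y)=\vartheta(\tilde n+2\la Y')+O(\la^2)$. The properties of $\Lambda$ now show that $h\cE\cO^5=\cE(Y',\tilde n)\cO^5$. Thus, $\tilde h$ is holomorphic. It has the same symmetry as $h$, whence $\tilde h(0)Y=\pm Y'$. If $n$ is replaced by $sn$, the sign is continuous on the connected set of $s\in\C$ with $\vartheta\neq0$. It is positive for $s=0$.
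\end{proof}

\begin{theorem}\label{recognition}
Suppose that the following are given on a quad-graph:
\begin{itemize}
\item[(i)] spheres $Y_\vp$;
\item[(ii)] totally null planes $P_{v\vp}\subset Y_\vp^\perp$ for $v\in\vp$, positive for black $v$ and negative for white $v$, such that the line $P_{b\vp}\cap P_{w\vp}$ is not real for any edge $bw$ of $\vp$;
\item[(iii)] continuous maps $\Gamma_{\vp'\vp}=\Gamma_{\vp\vp'}^{-1}$ from the unit circle to $SO(4,1)$ for neighbouring faces, equal to $I$ at $\la=1$.
\end{itemize}
Assume that, for each ordered pair of faces $\vp,\vp'$ with common edge $bw$, there is a non-zero $n\in P_{b\vp}\cap P_{w\vp}$ such that $\Gamma_{\vp'\vp}\cE(Y_\vp,n)$ extends holomorphically to the disc and maps $Y_\vp$ to $Y_{\vp'}$ at $\la=0$. Then the real line $x_v$ of $P_{v\vp}$ is independent of $\vp$, and $(x,Y)$ is a spherical net with connection $\Gamma$.
\end{theorem}

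\begin{proof}
Put $Y=Y_\vp$ and let $(x,x')$ be the pair attached to $n$ by \eqref{pair}. These points are the real lines of $P_{b\vp}$ and $P_{w\vp}$. By stereographic projection, there is a unique unit vector $Y'\neq\pm Y$ in $\{x,x'\}^\perp$ with $\Re n=(Y'-cY)/(1+c)$, where $c=\ip Y{Y'}$. Since $\Im n=-Y\times\Re n$, the vector $n$ is given by \eqref{edge}. Let $n'$ and $\Gamma^0$ be the corresponding quantities in \eqref{edge} and \eqref{Gamma}.

By hypothesis and Theorem \ref{connection}, $\Gamma_{\vp'\vp}(\Gamma^0)^{-1}$ is holomorphic in the disc. It is real on the circle and is therefore constant, equal to $I$. Evaluation of $\Gamma^0\cE(Y,n)Y$ at $\la=0$ then gives $Y_{\vp'}=Y'$.

Let $\tilde n\in P_{b\vp'}\cap P_{w\vp'}$ be the vector provided by the hypothesis for the opposite direction. Both $\Gamma_{\vp\vp'}\cE(Y',\tilde n)$ and $\Gamma_{\vp\vp'}\cE(Y',n')$ are holomorphic at $0$. Hence, so is $\cE(Y',n')^{-1}\cE(Y',\tilde n)$, and its coefficient of $\la^{-1}$ shows that $\tilde n=n'$. By \eqref{pair}, the real lines of $P_{b\vp'}$ and $P_{w\vp'}$ are again $x$ and $x'$.
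\end{proof}

\subsection{Discrete null curves}

In the smooth theory, the holomorphic datum is a null curve in $Y_0^\perp\cong\C^4$. Its discrete counterpart is as follows.

\begin{definition}
A \emph{discrete null curve} consists of vectors $\gamma_\vp\in Y_0^\perp$, distinct on neighbouring faces, and totally null planes $P_v\subset Y_0^\perp$, positive for black $v$ and negative for white $v$, with two properties. The successive increments $m_k$ of $\gamma$ around a vertex $v$ lie in $P_v$. If $v$ is interior, they bound zero area, that is, $\sum_{j<k}m_j\wedge m_k=0$.
\end{definition}

For vectors in one plane $P_v$, the commutator $[Y_0\wedge m_j,Y_0\wedge m_k]=m_j\wedge m_k$ commutes with every $Y_0\wedge m_l$. At an interior vertex, we therefore have
\[
 \prod_k\cE(Y_0,m_k)=\exp\Big(\la^{-1}Y_0\wedge\sum_km_k+\tfrac12\la^{-2}\sum_{j<k}m_j\wedge m_k\Big)=I.
\]
On a simply connected quad-graph, there consequently exist twisted loops $G_\vp$ with
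\begin{equation}\label{G}
 G_{\vp'}=G_\vp\,\cE(Y_0,\gamma_{\vp'}-\gamma_\vp).
\end{equation}

\begin{theorem}\label{weierstrass}
Suppose that $G_\vp=F_\vp B_\vp$ with $F_\vp$ real and $B_\vp$ regular. Put $h_\vp=F_\vp(1)B_\vp$ and $Y_\vp=h_\vp(0)Y_0$. Assume that $h_\vp(0)(P_b\cap P_w)$ is not real for any edge $bw$ of $\vp$, and that $\ip{h_\vp'(0)(\gamma_{\vp'}-\gamma_\vp)}{Y_\vp}\neq-2$ for neighbouring faces. Then the spheres $Y_\vp$ and the real lines $x_v$ of the planes $h_\vp(0)P_v$ form a discrete Willmore surface.
\end{theorem}

\begin{proof}
With $m=\gamma_{\vp'}-\gamma_\vp$, set
\[
 \Gamma_{\vp'\vp}=F_{\vp'}(1)F_{\vp'}^{-1}F_\vp F_\vp(1)^{-1}=h_{\vp'}\cE(Y_0,m)^{-1}h_\vp^{-1}.
\]
The first expression shows that $\Gamma$ is real, flat and equal to $I$ at $\la=1$. By Theorem \ref{gauge}, $h_\vp\cE(Y_0,m)=\cE(Y_\vp,n)\tilde h$ with $n=h_\vp(0)m/\vartheta$. Hence, $\Gamma_{\vp'\vp}\cE(Y_\vp,n)=h_{\vp'}\tilde h^{-1}$ is holomorphic in the disc and maps $Y_\vp$ to $Y_{\vp'}$ at $\la=0$. Theorems \ref{recognition} and \ref{lax} apply.
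\end{proof}

\subsection{A $\tau$-function}

We identify $Y_0^\perp$ with $\C^2\otimes\C^2$ in such a way that $\ip{\xi\otimes\eta}{\tilde\xi\otimes\tilde\eta}=[\xi,\tilde\xi][\eta,\tilde\eta]$, where $[\,,]$ is the determinant, and the planes $\xi\otimes\C^2$ are positive. The quad-graph is now a rectangle in the lattice $\Z+i\Z$. Faces are labelled by their centres. Those around a vertex $v$ are
\[
 \vp_k=v+i^k\omega,\qquad \omega=(1+i)/2,\qquad k\in\Z/4\Z.
\]

Let $\tau$ be a non-vanishing function on all faces of the lattice, and let $\zeta$ be a function on the vertices of one colour. At a vertex $v$ of the other colour, we write $\tau_k=\tau(\vp_k)$ and $\zeta_k=\zeta(v+i^k)$, and impose the linear system
\begin{equation}\label{moutard}
 \sum_ky_k=0,\qquad\tau_0\tau_2(y_1+y_2)=i\tau_1\tau_3(y_0+y_1),\qquad\text{where}\quad y_k=\frac{i^k\zeta_k}{\tau_{k-1}\tau_k}.
\end{equation}
This says that the $y_k$ are the increments of a solution of a discrete Moutard equation \cite{BobenkoSuris}. Suppose that $\xi$ and $\eta$ are non-vanishing $\C^2$-valued solutions on the black and white vertices respectively. For a constant $\ep>0$, put
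\begin{equation}\label{gamma}
 \gamma_{\vp'}-\gamma_\vp=\ep(\vp'-\vp)\frac{\xi_b\otimes\eta_w}{\tau(\vp)\tau(\vp')},\qquad P_b=\xi_b\otimes\C^2,\qquad P_w=\C^2\otimes\eta_w.
\end{equation}
The increments around $v$ are $m_k=i\ep\,\xi_v\otimes y_k$ or $m_k=i\ep\,y_k\otimes\eta_v$. They sum to zero, and $\sum_{j<k}m_j\wedge m_k=(m_0+m_1)\wedge(m_1+m_2)=0$. Thus, \eqref{gamma} defines a discrete null curve.

It remains to find the compatibility condition. The system \eqref{moutard} is equivalent to the four equations $\tau_k\tau_{k+2}(y_{k-1}+y_k)+i\tau_{k-1}\tau_{k+1}(y_k+y_{k+1})=0$, that is,
\begin{equation}\label{three}
 i\tau_k^2\zeta_{k-1}+\tau_{k-1}^2\zeta_{k+1}=(\tau_k\tau_{k+2}+i\tau_{k-1}\tau_{k+1})\zeta_k.
\end{equation}
Each face carries two values of $\zeta$, and \eqref{three} transports these invertibly from $\vp_{k-1}$ to $\vp_k$. The transport around $v$ is trivial, since \eqref{moutard} has a two-dimensional space of solutions.

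Now let $v$ have the same colour as $\zeta$, and let $X_k=\zeta(v+2i^k\omega)$ be the value at the opposite corner of $\vp_k$. Equation \eqref{three} at the vertex $v+i^k$, with index $k+2$, reads
\[
 \frac{X_k}{i^k\tau_k^2}-\frac{X_{k-1}}{i^{k-1}\tau_{k-1}^2}=\frac{1}{i^{k+1}}\left(\frac{\tau(\vp_k+i^k)}{\tau_{k-1}\tau_k^2}+i\,\frac{\tau(\vp_{k-1}+i^k)}{\tau_{k-1}^2\tau_k}\right)\zeta(v).
\]
The transport around $v$ is trivial if and only if the four coefficients of $\zeta(v)$ sum to zero. We shift the index in the second term and use $\vp_{k+1}=\vp_k-i^k$ and $\vp_{k-1}=\vp_k-i^{k+1}$. The condition becomes $\sum_ki^{-k}s(\vp_k)/(\tau_{k-1}\tau_{k+1})=0$, with $s$ as in the following statement.

\begin{theorem}\label{tauthm}
Suppose that, at every vertex of the rectangle,
\begin{equation}\label{tau}
 \tau_0\tau_2(s_0-s_2)=i\tau_1\tau_3(s_1-s_3),\qquad s(\vp)=\frac{\tau(\vp+1)\tau(\vp-1)+\tau(\vp+i)\tau(\vp-i)}{\tau(\vp)^2},
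\end{equation}
where $s_k=s(\vp_k)$. Then, for either colour, arbitrary values of $\zeta$ on one face extend by \eqref{three} to a solution of \eqref{moutard} at all interior vertices of the other colour.
\end{theorem}

\section{The continuum limit}

We place the vertex $v$ and the face $\vp$ of the square lattice at $z=\ep v$ and $z=\ep\vp$ respectively, and consider the part of the lattice which lies in a fixed closed rectangle $\Omega$.

\begin{definition}
A sequence of spherical nets with $\ep\to0$ \emph{converges} to smooth maps $(f,\hat f,Y)$ on $\Omega$ if the black points, white points and spheres converge uniformly to $f$, $\hat f$ and $Y$, and their first difference quotients converge uniformly to the corresponding derivatives. The quotients are taken along diagonals of faces for the points and across edges for the spheres. The limit is \emph{regular} if $Y$ is an immersion and $f\neq\hat f$ everywhere.
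\end{definition}

\subsection{Limits of discrete Willmore surfaces}

Since $Y_\vp$ and $Y_{\vp'}-Y_\vp$ are orthogonal to $x_b$ and $x_w$, both $Y$ and $dY$ are orthogonal to $f$ and $\hat f$. In a regular limit, $Y$ is therefore a spacelike surface in de Sitter space. Let $K$ be its Gaussian curvature and $dA$ its area form, oriented by the quarter turn $Y\times{}$ of the pair $(f,\hat f)$.

\begin{theorem}\label{limit}
If spherical nets converge to a regular limit then $\cW\to\int_\Omega(1-K)\,dA$. If the nets are discrete Willmore surfaces then $f$ and $\hat f$ are Willmore surfaces with central sphere congruence $Y$ wherever they are immersed.
\end{theorem}

\begin{proof}
On a face, normalise $\ip{x_b}{x_w}=\ip{x_{b'}}{x_w}=\ip{x_b}{x_{w'}}=-1$. Let $\mathsf u,\hat{\mathsf u}$ be the components of $x_{b'},x_{w'}$ in the oriented plane $\{x_b,x_w,Y_\vp\}^\perp\cong\C$. The points $x_b,x_w,x_{b'},x_{w'}$ have the stereographic coordinates $0,\infty,\mathsf u,2/\overline{\hat{\mathsf u}}$, so that $q=1-\frac12\mathsf u\overline{\hat{\mathsf u}}$.

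Take $\ip f{\hat f}=-1$, and let the complex-valued 1-forms $\rho,\hat\rho$ be the components of $df,d\hat f$ tangent to $Y$. If $d=\ep(b'-b)$ then $\ep(w'-w)=id$, whence
\begin{equation}\label{argq}
 \arg q=-\tfrac12\Im\big(\rho(d)\overline{\hat\rho(id)}\big)+o(\ep^2).
\end{equation}
On a neighbouring face, $d$ is replaced by $\pm id$. The two values of $\arg q$ thus add up to $-\frac12\Im(\rho\wedge\overline{\hat\rho})(d,id)+o(\ep^2)$. Let $\mathsf h=-\ip{df}{dY}$ and $\hat{\mathsf h}=-\ip{d\hat f}{dY}$. The second fundamental form of $Y$ is $-\hat{\mathsf h}f-\mathsf h\hat f$, so that the Gauss equation in an oriented orthonormal frame gives
\[
 \Im(\rho\wedge\overline{\hat\rho})=(2\mathsf h_{12}\hat{\mathsf h}_{12}-\mathsf h_{11}\hat{\mathsf h}_{22}-\mathsf h_{22}\hat{\mathsf h}_{11})\,dA=(K-1)\,dA.
\]
The vectors $d,id$ span the area $2\ep^2$ of the two faces. Summation proves the first assertion.

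For discrete Willmore surfaces, the sums \eqref{noether} are Riemann sums. In the limit, they show that the integral of $J(dY)$ around every rectangle vanishes. Now $J(dY)=-Y\wedge(Y\times dY)=\pm Y\wedge{*dY}$, where $*$ is the Hodge operator of the induced metric. Hence, $Y\wedge d{*dY}=0$. In a conformal coordinate $z$ for this metric, we obtain $Y_{z\bar z}\parallel Y$ and therefore $\ip{f_z}{Y_{\bar z}}=0$. It follows that $f_z$ lies in the span of $Y_{\bar z}$ and $f$, so that $f$ is conformal, and that $\ip{f_{z\bar z}}Y=0$. Thus, $Y$ is the central sphere congruence of $f$ and Theorem \ref{classical} applies. The same argument holds for $\hat f$.
\end{proof}

By the Gauss-Bonnet theorem, $\int K\,dA$ is a boundary term. Apart from this term and the orientation, the limit of the action is the area of $Y$, that is, the Willmore energy.

\subsection{Solutions of the $\tau$-function equation}

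For the converse, we need exact solutions of \eqref{tau} for which \eqref{three} approximates two prescribed Hill equations, one on each colour. The mean of the two potentials is carried by a smooth part of $\log\tau$, and their difference by a small alternating part. From now on, $\ep=1/N$ with $N$ even and large. For $\tau=e^u$, we write $T_v=\exp\frac14\sum_ku(\vp_k)$.

\begin{theorem}\label{hill}
Let $\xi$ and $\eta$ be solutions of $\xi''=U_\bullet\xi$ and $\eta''=U_\circ\eta$, where $U_\bullet,U_\circ$ are holomorphic near $z=0$. On some square $\Omega$ centred at $0$, there exist solutions $\tau$ of \eqref{tau} and $\xi_b,\eta_w$ of \eqref{moutard} such that
\[
 \frac{\xi_b}{T_b}=\xi(\ep b)+O(\ep),\qquad\frac{\eta_w}{T_w}=\eta(\ep w)+O(\ep),\qquad\frac{T_bT_w}{\tau(\vp)\tau(\vp')}=1+O(\ep^2),
\]
where $\vp,\vp'$ share the edge $bw$. The complex difference quotients of $\xi_b/T_b$ and $\eta_w/T_w$ along diagonals are $\xi'+O(\ep)$ and $\eta'+O(\ep)$.
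\end{theorem}

\begin{proof}
\emph{Step 1. An approximate solution.} Let $\alpha,\beta$ be the horizontal and vertical second differences of $u$, and put $\theta=u_0-u_1+u_2-u_3$ at each vertex. Then $s=e^\alpha+e^\beta$, and \eqref{tau} reads $e^\theta(s_0-s_2)=i(s_1-s_3)$. This is of the form
\[
 \cL u+\cN(\partial^2u)=0,\qquad\cL u=D(\alpha+\beta),\qquad Ds=\sum_ki^{-k}s_k.
\]
Here, $\partial^2u$ denotes the collection $(\alpha_k,\beta_k,\theta)$, and $\cN$ is an entire function which vanishes to second order at $0$.

Let $\chi=\pm1$ alternate on the faces, in such a way that $\kappa=\chi(v+\omega)$ is $1$ for black $v$ and $-1$ for white $v$. Choose holomorphic functions $g_1,g_2$ with
\[
 U_\bullet=-2g_1''-4ig_2,\qquad U_\circ=-2g_1''+4ig_2,
\]
and put $u^0(\vp)=g_1(\ep\vp)+\ep^2\chi(\vp)g_2(\ep\vp)$. For holomorphic $g$, we have
\[
 \sum_kg(z+\ep i^k)=4g(z)+O(\ep^4),\qquad\sum_ki^kg(z+\ep i^k\omega)=O(\ep^3),
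\]
and these estimates persist under differentiation in $z$. The first gives $\alpha+\beta=-8\ep^2\chi g_2+O(\ep^4)$ for $u^0$. Since $\chi(\vp_k)=(-1)^k\kappa$, the second then gives $\cL u^0=O(\ep^4)$.

\emph{Step 2. Correction to an exact solution.} We modify $g_1,g_2$ outside a small disc about $0$ so that they become smooth functions with periods $1$ and $i$. Let $\psi$ be smooth, supported in the interiors of the translates of this disc and equal to $1$ on a square $\Omega$ centred at $0$, with $\psi(z+1)=-\psi(z)$ and $\psi(z+i)=\psi(z)$.

On lattice functions with periods $2N$ and $iN$, let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients. This norm is submultiplicative and shift invariant, it dominates the supremum, and $\|\chi\|=1$. For a sampled smooth function with periods $2$ and $i$, it is bounded by a fixed multiple of the $C^2$ norm. Hence,
\[
 \|\psi\|=O(1),\qquad\|\partial^2u^0\|=O(\ep^2),\qquad\|\psi\cL u^0\|=O(\ep^4).
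\]

Call a lattice function \emph{odd} if it changes sign under translation by $N$. Its frequencies $(k_1,k_2)$ have $k_1$ equal to an odd multiple of $\pi/N$, so that $|\cos k_1|\leq\cos(\pi/N)$. The squared modulus of the symbol of $D$ is then
\[
 4(1-\cos k_1\cos k_2)\geq8\sin^2\frac\pi{2N}\geq\ep^2.
\]
The symbols of $\alpha$, $\beta$ and $\theta$ are $-4\sin^2\frac{k_1}2$, $-4\sin^2\frac{k_2}2$ and $-4\sin\frac{k_1}2\sin\frac{k_2}2$. Each is bounded in modulus by the symbol of $\alpha+\beta$, which is not zero. Consequently, $\cL$ is invertible on odd functions, and $\|\partial^2\cL^{-1}\varrho\|\leq\ep^{-1}\|\varrho\|$ componentwise.

Consider the equation
\[
 u^1=-\cL^{-1}\Big(\psi\big[\cL u^0+\cN(\partial^2u^0+\psi\,\partial^2u^1)\big]\Big)
\]
for an odd function $u^1$. The square bracket has period $N$, so that the right-hand side is defined and odd. It maps the ball $\|\partial^2u^1\|\leq\ep^2$ into a ball of radius $O(\ep^3)$, with Lipschitz constant $O(\ep)$. There is thus a fixed point with $\partial^2u^1=O(\ep^3)$. Since $\psi=1$ on $\Omega$, the function $\tau=\exp(u^0+u^1)$ satisfies \eqref{tau} there.

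\emph{Step 3. The linear system.} In terms of $\tilde\zeta=\zeta/T$, equation \eqref{three} becomes
\begin{equation}\label{normalised}
 iA_-\tilde\zeta_{k-1}+A_+\tilde\zeta_{k+1}=(C+iC^{-1})\tilde\zeta_k,
\end{equation}
where, with $T_k=T_{v+i^k}$,
\[
 A_-=\frac{\tau_k^2T_{k-1}}{T_v^2T_k},\qquad A_+=\frac{\tau_{k-1}^2T_{k+1}}{T_v^2T_k},\qquad C=\frac{\tau_k\tau_{k+2}}{T_v^2}.
\]
The logarithms of these coefficients and of $T_bT_w/(\tau(\vp)\tau(\vp'))$ are linear in $u$ and vanish when $u$ is affine. They are therefore fixed linear combinations of nearby second differences. This proves the third estimate of the theorem and shows that $u^1$ contributes only $O(\ep^3)$. With $\delta=\ep i^k$ and $\mathsf c=\frac i2g_1''+2\kappa g_2$, Taylor expansion of $u^0$ at $\ep v$ gives, up to $O(\ep^3)$,
\[
 \log A_-=\delta^2(\mathsf c-g_1''),\qquad\log A_+=-\delta^2(\mathsf c+g_1''),\qquad\log C=\delta^2\mathsf c.
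\]
Hence,
\[
 C+iC^{-1}-iA_--A_+=-(1+i)\delta^2U+O(\ep^3),\qquad U=-2g_1''+4i\kappa g_2.
\]
If $\zeta$ lives on the black vertices then $v$ is white and $U=U_\bullet$. Otherwise, $U=U_\circ$.

Attach to $\vp_k$ the mean $M_k=\frac12(\tilde\zeta_k+\tilde\zeta_{k+1})$ and the difference quotient $S_k=(\tilde\zeta_{k+1}-\tilde\zeta_k)/((i-1)\delta)$. Both depend on the face only. Subtraction of $(iA_-+A_+)\tilde\zeta_k$ from \eqref{normalised} gives $A_+S_k-A_-S_{k-1}=(i\delta U+O(\ep^2))\tilde\zeta_k$. Since $i\delta=\ep(\vp_k-\vp_{k-1})$, we arrive at
\[
 \binom{M_k}{S_k}=\left[I+\ep(\vp_k-\vp_{k-1})\begin{pmatrix}0&1\\U&0\end{pmatrix}+O(\ep^2)\right]\binom{M_{k-1}}{S_{k-1}}.
\]
The sampled pairs $(\xi,\xi')$ and $(\eta,\eta')$ satisfy the same recursion up to $O(\ep^2)$. We take their values on one face as initial data in Theorem \ref{tauthm}. Any face in $\Omega$ is reached in $O(1/\ep)$ steps, and the discrete Gronwall inequality yields the remaining estimates.
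\end{proof}

\subsection{Approximation of smooth Willmore surfaces}

We come to the second main result. The sign of the central sphere congruence is fixed by $Y\times Y_z=iY_z$ for the pair $(f,\hat f)$.

\begin{theorem}\label{approximation}
Let $f$ be a Willmore surface in $S^3$. Consider a point which is neither an umbilic nor an isolated zero of $Q$, and a conformal coordinate $z$ centred there in which $Q$ is constant. Then there is a square $\Omega$ centred at $0$ which, for all sufficiently large even $N$, carries a discrete Willmore surface of mesh size $\ep=1/N$. These surfaces converge to $(f,\hat f,Y)$. The errors in the points, the spheres and their difference quotients are $O(\ep)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The smooth null curve.} Let $F=GB$ be the Birkhoff factorisation of the frame \eqref{frame} near $z=0$, and write $B=B_0(I+\la Y_0\wedge a_1+\cdots)$ with $a_1\perp Y_0$. The form $G^{-1}dG=BF^{-1}dF\,B^{-1}-dB\,B^{-1}$ contains only negative powers of $\la$. Hence,
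\begin{equation}\label{potential}
 G^{-1}dG=\la^{-1}Y_0\wedge\nu\,dz,\qquad\nu=B_0a,
\end{equation}
and $\nu$ is holomorphic, null and non-zero. The terms of order $\la^0$ give $\mathsf k(\partial_z)=a\wedge a_1+B_0^{-1}\partial_zB_0$. With $H=F(z,1)B_0^{-1}$, it follows that
\[
 Y=HY_0,\qquad Y_z=H\nu,\qquad Y_{zz}=H\big(\nu'-\ip a{a_1}\nu\big).
\]

Write $\nu=\xi\otimes\eta$ with holomorphic factors. Since $H$ preserves the signs of planes, \eqref{pair} shows that
\begin{equation}\label{planes}
 H(\xi\otimes\C^2)=P^+(f,Y),\qquad H(\C^2\otimes\eta)=P^-(\hat f,Y).
\end{equation}
In particular, $\ip{Y_{zz}}f$ is a multiple of $[\xi,\xi']$. As the point is not an umbilic, we may rescale the factors so that $[\xi,\xi']=1$. Then $\ip{Y_{zz}}{Y_{zz}}=\ip{\nu'}{\nu'}=-2[\eta,\eta']$, so that $[\eta,\eta']$ is constant as well. Thus, $[\xi,\xi'']=[\eta,\eta'']=0$. Since $\xi$ and $\eta$ do not vanish, they satisfy Hill equations with holomorphic potentials.

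\emph{Step 2. The discrete surface.} We apply Theorem \ref{hill} to the components of $\xi$ and $\eta$, noting that the function $\tau$ constructed there depends on the potentials only. By \eqref{gamma}, we obtain a discrete null curve with
\[
 \gamma_{\vp'}-\gamma_\vp=\ep(\vp'-\vp)\nu(\ep\vp)+O(\ep^2).
\]
Equation \eqref{G} is then an Euler scheme for \eqref{potential}. If $G_\vp=I$ on a face at the origin, we get $G_\vp=G(z)+O(\ep)$ in the norm of loops, where $z=\ep\vp$. Hence, $F(z)^{-1}G_\vp B(z)=I+O(\ep)$. The Iwasawa factorisation of this loop yields
\[
 G_\vp=F_\vp B_\vp,\qquad F_\vp=F(z)+O(\ep),\qquad B_\vp=B(z)^{-1}+O(\ep).
\]
In the notation of Theorem \ref{weierstrass}, we have $h_\vp(0)=H(z)+O(\ep)$ and $\vartheta=1+O(\ep)$. The lines $h_\vp(0)(P_b\cap P_w)$ are close to $\C Y_z$, which is not real because $Y$ is an immersion. That theorem therefore produces a discrete Willmore surface.

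\emph{Step 3. Convergence.} We have $Y_\vp=Y(z)+O(\ep)$ and $n=\ep(\vp'-\vp)Y_z+O(\ep^2)$. By \eqref{edge}, $Y_{\vp'}-Y_\vp=2\Re n+O(\ep^2)$. This proves the assertion for the spheres.

The real line of a positive plane depends smoothly on the plane. For both black vertices of a face $\vp$, we may thus write $x_b=X(h_\vp(0),\xi_b/T_b)$ with one smooth function $X$, and $X(H,\xi)=f$ by \eqref{planes}. Theorem \ref{hill} gives $x_b=f(\ep b)+O(\ep)$. It also shows that, for each diagonal direction $b'-b$, the quotient $(x_{b'}-x_b)/\ep$ differs by $O(\ep)$ from a smooth function of $z$. Summing along diagonals and letting $\ep\to0$ identifies this function with the derivative of $f$ in that direction. The white vertices are treated in the same way.
\end{proof}

For the limit in Theorem \ref{approximation}, the forms $\rho$ and $\hat\rho$ are both antilinear, so that the two kinds of faces make equal contributions in \eqref{argq}. Where $K\neq1$, the faces are consequently not concircular for small $\ep$, and the approximating nets are critical points of $\cW$.

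\section{A B\"acklund transformation for discrete Willmore surfaces}

The gauge theorems of Section 5 also allow the dressing of the smooth theory \cite{BurstallQuintino} to be carried over to the lattice. Consider a discrete Willmore surface on a simply connected quad-graph. Fix $\la_0\in\C^*$ with $|\la_0|\neq1$ and put $\la_1=1/\bar\la_0$. By flatness, any complex null line on one face extends to a family with $L_{\vp'}=\Gamma_{\vp'\vp}(\la_0)L_\vp$.

We work on one face and write $\sigma=\sigma_Y$. For a null line $M$ which is not orthogonal to $Y$, let $p_{\mu,M}(\la)$ act as $(\la-\mu)/(\la+\mu)$ on $M$, as the reciprocal on $\sigma M$, and as the identity on $(M\oplus\sigma M)^\perp$. Then $p_{\mu,M}(-\la)=\sigma p_{\mu,M}(\la)\sigma$ and $p_{\mu,M}(0)Y=-Y$. Define
\begin{equation}\label{dressing}
 r(\la)=\hat r(1)^{-1}\hat r(\la),\qquad\hat r=p_{\la_1,M}\,p_{\la_0,L},\qquad M=p_{\la_0,L}(\la_1)\bar L.
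\end{equation}
We call $(\la_0,L)$ \emph{admissible} if, on every face, $L$ and $M$ are not orthogonal to $Y$, the vector $r(0)Y$ is real, and the line $r(0)(P^+(x_b,Y)\cap P^-(x_w,Y))$ is not real for any of the four edges.

\begin{theorem}
The admissible data contain a non-empty open set. For admissible data, the spheres $\tilde Y_\vp=r_\vp(0)Y_\vp$ and the real lines $\tilde x_b,\tilde x_w$ of the planes
\[
 r_\vp(0)P^+(x_b,Y_\vp),\qquad r_\vp(0)P^-(x_w,Y_\vp)
\]
form a discrete Willmore surface with connection $\tilde\Gamma_{\vp'\vp}=r_{\vp'}\Gamma_{\vp'\vp}r_\vp^{-1}$.

These transformations permute. Let $(\la_0,L)$ and $(\la_0',L')$ have gauges $r$ and $r'$, with $\pm\la_0,\pm\la_1,\pm\la_0',\pm\la_1'$ distinct. Then $(\la_0,L)$ followed by $(\la_0',r(\la_0')L')$ gives the same surface as $(\la_0',L')$ followed by $(\la_0,r'(\la_0)L)$, provided that all four steps are admissible.
\end{theorem}

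\begin{proof}
For a null line $\C\ell$, let $\Lambda_\mu(\C\ell)$ be the module $\Lambda(\ell/(\la-\mu))$ of germs at $\la=\mu$. If $h$ is holomorphic and orthogonal there, then $h\Lambda_\mu(\C\ell)=\Lambda_\mu(\C h(\mu)\ell)$. The module $p_{\mu,M}^{-1}\cO^5$ equals $\Lambda_\mu(M)$ at $\mu$ and $\Lambda_{-\mu}(\sigma M)$ at $-\mu$. By the choice of $M$ in \eqref{dressing}, $r^{-1}\cO^5$ therefore equals
\begin{equation}\label{modules}
 \Lambda_{\la_0}(L),\qquad\Lambda_{-\la_0}(\sigma L),\qquad\Lambda_{\la_1}(\bar L),\qquad\Lambda_{-\la_1}(\sigma\bar L)
\end{equation}
at these four points, and $\cO^5$ elsewhere on the Riemann sphere. By Liouville's theorem, these modules and $r(1)=I$ determine $r$. The matrix $\overline{r(1/\bar\la)}$ has the same modules, so that $r$ is real on the unit circle. Moreover, $\tilde Y=\hat r(1)^{-1}Y$ and $r(-\la)=\sigma_{\tilde Y}r(\la)\sigma$.

By the symmetries in Theorem \ref{connection}, $\Gamma_{\vp'\vp}$ maps the modules \eqref{modules} of $\vp$ to those of $\vp'$. Hence, $\tilde\Gamma$ is holomorphic on $\C^*$. It is also real on the circle, flat and equal to $I$ at $\la=1$. Suppose that $\vartheta\ne0$ in Theorem \ref{gauge}, applied to $h=r_\vp$ and to the vector $n$ of \eqref{edge}. Then
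\[
 \tilde\Gamma_{\vp'\vp}\,\cE(\tilde Y_\vp,\tilde n)=r_{\vp'}\big[\Gamma_{\vp'\vp}\cE(Y_\vp,n)\big]\tilde h^{-1}
\]
is holomorphic at $0$ and maps $\tilde Y_\vp$ to $\tilde Y_{\vp'}$ there. We include the condition $\vartheta\neq0$, for all ordered pairs of neighbouring faces, in the meaning of admissibility. Theorems \ref{recognition} and \ref{lax} then show that the transform is a discrete Willmore surface.

To find admissible data, take $|\la_*|=1$ with $\la_*\neq\pm1$. Choose a null line which is not real and none of whose parallel translates $L_\vp^*$ under $\Gamma(\la_*)$ is orthogonal to $Y_\vp$. This excludes only the real lines and finitely many hyperplane sections of the null cone. As $\Gamma(\la_*)$ is real, no $L_\vp^*$ is real, and so none is orthogonal to its conjugate. Now let $(\la_0,L)\to(\la_*,L^*)$ with $|\la_0|\neq1$. The component of $\bar L$ along $\sigma L$ stays away from zero and is multiplied in \eqref{dressing} by $(\la_1+\la_0)/(\la_1-\la_0)\to\infty$. Thus, $M\to\sigma L^*$, and $r\to I$ locally uniformly away from $\pm\la_*$. Since $\sigma_{\tilde Y}=r(-1)\sigma$ is real, $\tilde Y$ is real or imaginary. Being close to $Y$, it is real. The remaining conditions, including $\vartheta\neq0$, are open and hold in the limit. All data sufficiently close to $(\la_*,L^*)$ with $|\la_0|\ne1$ are therefore admissible.

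Finally, the two composite gauges equal $I$ at $\la=1$. By the reality and symmetry of $r$ and $r'$, both have the modules \eqref{modules} of $L$ and of $L'$ at the eight points. They coincide by Liouville's theorem, and their common value at $\la=0$ determines the final surface.
\end{proof}

We close with the scope of these results. The variational principle and the flat connections exist on every quad-graph, and the transformations on every simply connected one. The approximation theorem is local and uses the square lattice adapted to Bryant's differential. It makes no statement at umbilics or at isolated zeros of $Q$, nor about the closing of periods on a compact surface. Moreover, the action \eqref{action} differs from Bobenko's simplicial energy, and we make no claim about the integrability of the latter.

\end{document}
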